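# Optimal Deterministic Parallel Convex Hulls in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic EREW PRAM algorithm that computes the convex hull of $n$ points in $\mathbb R^d$, for any fixed $d\ge4$, in $O(\log n)$ time and $O(n^{\lfloor d/2\rfloor})$ work. Both bounds are optimal in the worst case. For odd $d$, the best previous deterministic parallel algorithm, from 1994, exceeded this work bound by a polylogarithmic factor. The base case of our algorithm is a new deterministic sequential construction of shallow cuttings of optimal size. It also lists the vertices of the $(\le k)$-level of an arrangement in optimal $O(n^{\lfloor d/2\rfloor}k^{\lceil d/2\rceil})$ time, and gives a short proof of Chazelle's sequential convex hull bound.

## 1 Introduction

We describe a deterministic parallel convex hull algorithm for every fixed dimension $d\ge4$. It takes $O(\log n)$ time and performs $O(n^m)$ operations, where $m=\lfloor d/2\rfloor$ throughout the paper. A hull can have $\Theta(n^m)$ facets, so this work bound cannot be improved.

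The main component is a procedure, *Localize*, which splits the problem into independent subproblems, nearly all of polylogarithmic size. Their sizes $n_i$ satisfy $\sum n_i^m=O(n^m)$. Ordinary divide and conquer increases this sum by a constant factor at each of $\Theta(\log\log n)$ levels. We use such a recursion only to choose one global sample, and run it only where its cost is far below $n^m$. The subproblems are then read off a triangulation defined by that sample.

**Previous Work.** Sequentially, Seidel [Se81] obtained $O(n^m)$ time for even $d\ge4$, and Clarkson and Shor [CS89] obtained this bound in expectation for all $d\ge4$. Chazelle [Ch93b] gave a deterministic algorithm, later simplified by Brönnimann, Chazelle and Matoušek [BCM99]. These two algorithms choose their samples one halfspace at a time.

Amato, Goodrich and Ramos [AGR94] gave a randomized EREW algorithm with $O(\log n)$ time and optimal work; for a later randomized algorithm see [BGSS20]. They also gave a deterministic $O(\log n)$ time algorithm, whose work is $O(n^m)$ for even $d\ge4$ but $n^m\log^{O(1)}n$ for odd $d$. Whether optimal work can be attained deterministically for odd $d\ge5$, even with $O(\log^2n)$ time and concurrent reads, is listed as an open problem in [GS17].

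Shallow cuttings were introduced by Matoušek [Ma92]. His deterministic construction takes polynomial time, and is fast when the number of cells is a small power of $n$. For $d\le3$, optimal algorithms were given by Ramos [Ra99] with randomization, and by Chan and Tsakalidis [CT16] without it. For $d\ge4$, cuttings that cover the lower envelope can be built with the techniques of [BCM99] (see [Ra99, CZ21]). Randomized algorithms are known for cuttings that cover the $(\le k)$-level [CHJ19] and for constructing that level [Mu91].

**Our Results.** Theorem 1.1, our main result, is proved in Section 6. Theorem 1.2 supplies its base case and is proved in Section 2. A halfspace *conflicts* with a point that is not in its interior, and the *depth* of a point is its number of conflicts. In general position, depth and the usual notion of level differ by at most $d$.

**Theorem 1.1.** *Fix $d\ge4$. Given $n$ points in $\mathbb R^d$, no $d+1$ on a hyperplane, a deterministic EREW PRAM with $O(n^m/\log n)$ processors can, in $O(\log n)$ time, list all faces of their convex hull, each by its vertex set, and link every facet to its $d$ neighbors.*

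**Theorem 1.2.** *Fix $d\ge4$. Given a simplex $\Delta$ and $n$ halfspaces in general position in $\mathbb R^d$, and $1\le k\le n$, one can cover the points of $\Delta$ of depth at most $k$ by $O((n/k)^m)$ interior-disjoint simplices, each with $O(k)$ conflicts. The simplices and their conflict lists can be computed deterministically in $O(n(n/k)^{m-1})$ sequential time. The arrangement vertices in $\Delta$ of depth at most $k$ can be listed in $O(n^mk^{d-m})$ time.*

The time in Theorem 1.1 is optimal, since the number of facets can encode the OR of $\Omega(n)$ bits [CDR86]. By the lifting map, Delaunay triangulations in $\mathbb R^d$, $d\ge3$, can also be computed in $O(\log n)$ time and $O(n^{\lceil d/2\rceil})$ work. The final linking of facets uses an uninitialized table with polynomially many cells, of which $O(n^m)$ are touched.

**Roadmap.** Section 2 gives the sequential algorithm. Section 3 describes the parallel model and the sample spaces we search. Section 4 develops four parallel procedures, and Section 5 combines them into Localize. Section 6 assembles the hull, and Section 7 states some open questions.

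## 2 A Deterministic Shallow Cutting Algorithm

We work in the dual setting. Let $H$ be a set of $n$ closed halfspaces and $\Delta$ a $d$-simplex. *General position* means that, among the boundaries of the halfspaces and the facet hyperplanes of $\Delta$, those through any one point have linearly independent normals. Let $D=d(d+1)$.

For $R\subseteq H$, let $P(R)$ be the intersection of $\Delta$ with the halfspaces in $R$. It is empty or a simple $d$-polytope. A *vertex of $R$* is a point of $\Delta$ lying on $d$ hyperplanes that bound members of $R$ or $\Delta$. We name it by this $d$-tuple.

For a point or simplex $\sigma$, the *conflict list* $H_\sigma$ consists of the halfspaces that conflict with some point of $\sigma$, and $n_\sigma=|H_\sigma|$. For $G\subseteq H$ we write $G_\sigma=G\cap H_\sigma$. The list of a simplex is the union of the lists of its vertices. It splits into $B_\sigma$, the halfspaces whose boundary meets $\sigma$, and $Y_\sigma$, the halfspaces disjoint from $\sigma$. Thus
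$$Y_\sigma\subseteq H_x\subseteq Y_\sigma\cup B_\sigma\qquad\text{for all }x\in\sigma. \tag{1}$$

We use three known facts.

**Fact 2.1** [Mc70, CS89]. *For each constant $j$, only $O((1+|R|)^m)$ vertices of $R$ lie outside at most $j$ halfspaces of $R$. In particular, this bounds the number of vertices of $P(R)$.*

**Fact 2.2** [Ch93a]. *Given a simplex $\sigma$, its list, and $\ell\ge2D$, let $y=1+n_\sigma/\ell$. In $O(\ell y^{d+1})$ time one can subdivide $\sigma$ into $O(y^d)$ simplices $\tau$ with $|B_\tau|\le\ell$, and compute their lists.*

We call this operation $\mathrm{Split}(\sigma,\ell)$. To perform it, take Chazelle's cutting in which at most $\ell/2$ boundaries cross the interior of each cell, clip it to $\sigma$, and triangulate. At most $D$ further boundaries pass through the vertices of a resulting simplex.

**Fact 2.3** (pulling triangulation; see [Ma02, §6.5]). *Order the vertices of a polytope, and let $a(F)$ be the first vertex of face $F$. Consider the chains of faces $F_0\subset\dots\subset F_d$ with $\dim F_i=i$ for which the $a(F_i)$ are distinct. The simplices $\mathrm{conv}\{a(F_0),\dots,a(F_d)\}$ triangulate the polytope.*

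Following Chazelle [Ch93b], we apply this to $P(R)$ with the vertices ordered by increasing depth, and call the result the *depth triangulation*. Charge each simplex $\sigma$ to its vertex $v=F_0$. Then $n_\sigma\le(d+1)n_v$, and each vertex is charged at most $d!$ times. The faces containing $v$ are named by the subsets of its $d$-tuple, so all the $a(F)$ are found by sorting these names.

A *$k$-cutting* is a set of interior-disjoint simplices in $\Delta$, given with their lists, that covers all points of depth at most $k$ and has $n_\sigma\le2k$ for each member $\sigma$. Assume $k\ge8D$. We construct $K$-cuttings $\Xi_K$ for the values $K=2^ik$ in decreasing order, as in [Ra99, CT16]. We start with $\Xi_K=\{\Delta\}$ at the least such $K\ge n$, and maintain
$$|\Xi_K|\le C\,(n/K)^m. \tag{2}$$
The constants $C$ and $\eta\le1/2$ are fixed below. One round is as follows.

**Refine**$(k)$

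**Input.** The cuttings $\Xi_{2k},\Xi_{4k},\dots$, where $k<n$.

**Output.** The cutting $\Xi_k$.

**Step 1.** *Subdivide.* For each $K\ge2k$, apply $\mathrm{Split}(\sigma,K/8)$ to all $\sigma\in\Xi_K$, obtaining a set $\mathcal F_K$. Define the *near* cells and the *deep* cells by
$$\mathcal N=\{\tau\in\mathcal F_{2k}:|Y_\tau|\le k\},\qquad \mathcal D_K=\{\tau\in\mathcal F_K:|Y_\tau|\ge 3K/8\}.$$

**Step 2.** *Sample.* Using Lemma 2.4, choose a small set $S\subseteq H$ for which the following two sums are small:
$$U=\sum_{\tau\in\mathcal N}\bigl(2^{|S\cap H_\tau|}-1\bigr),\qquad
W=\sum_{K\ge2k}\ \sum_{\substack{\tau\in\mathcal D_K\\ S\cap Y_\tau=\emptyset}}2^{|S\cap B_\tau|}\,(K/k)^{d+2}.$$

**Step 3.** *Find the vertices of $P(S)$.* In each near or deep cell $\tau$ with $S\cap Y_\tau=\emptyset$, enumerate the vertices of $S\cap B_\tau$ that lie in $\tau$. Compute their lists by scanning $H_\tau$, keep those in $P(S)$, and remove duplicates.

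**Step 4.** *Cover the inside of $P(S)$.* Apply $\mathrm{Split}(\sigma,k)$ to each simplex of the depth triangulation of $P(S)$. Output the pieces $\tau$ with $|Y_\tau|\le k$.

**Step 5.** *Cover the outside.* Cut each near cell $\tau$ with $S\cap H_\tau\ne\emptyset$ along the boundaries of $S\cap B_\tau$, and triangulate. Output the pieces whose interiors avoid $P(S)$.

**Comment.** We never estimate how many vertices $P(S)$ has in a given cell, which is the delicate task in [Ch93b, BCM99]. Fact 2.1 already bounds the number of vertices of depth $O(k)$. The crude sums $U$ and $W$ handle everything else, and will contribute only half of the bound in (2).

Let $r=n/k$. Step 1 produces at most $c_1$ pieces per cell, where $c_1$ depends only on $d$. Put $c_2=c_1\sum_{i\ge1}2^{i(d+2)}e^{-\eta2^i/4}$.

**Lemma 2.4.** *In $O(kr^m)$ time one can find $S$ with $|S|\le3\eta r$, $U\le12\eta c_1Cr^m$ and $W\le3c_2Cr^m$.*

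*Proof.* Include each halfspace independently with probability $p=\eta/k$. A near cell has at most $2k$ conflicts, so its expected contribution to $U$ is at most $e^{2\eta}-1\le4\eta$. A cell of $\mathcal D_K$ contributes to $W$, in expectation, at most
$$(1+p)^{K/8}(1-p)^{3K/8}(K/k)^{d+2}\le e^{-pK/4}(K/k)^{d+2}.$$
Since $|\mathcal F_K|\le c_1Cr^m$, the quantity
$$\frac{|S|}{\eta r}+\frac{U}{4\eta c_1Cr^m}+\frac{W}{c_2Cr^m}$$
has expectation at most 3. Decide the halfspaces one by one, never increasing its conditional expectation.

Up to an additive constant, the conditional expectation of a cell's term is a product with one factor per member of its list. We maintain these products, so deciding $h$ takes $O(1)$ time per list containing $h$. The total is $O(n+\sum_{K\ge2k}K(n/K)^m)$, which is $O(kr^m)$ because $m\ge2$. ∎

**Lemma 2.5.** *For suitable $\eta$ and $C$, Refine outputs a $k$-cutting satisfying (2) in $O(kr^m)$ time.*

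*Proof.* By (1), a point of depth at most $k$ lies in a near cell, and a point of depth in $(K/2,K]$, for $K\ge2k$, lies in a cell of $\mathcal D_K$. If the point is in $P(S)$, that cell has $S\cap Y_\tau=\emptyset$. Hence Step 3 finds every vertex of $P(S)$.

Let $x$ have depth at most $k$. If $x\in P(S)$, Step 4 covers it, by (1). Otherwise $x\notin h$ for some $h\in S$. A near cell containing $x$ is then processed in Step 5, and any piece containing $x$ has its interior outside $h$. The output cells have disjoint interiors and at most $2k$ conflicts each.

A cell $\tau$ contains $O((1+|S\cap B_\tau|)^d)=O(2^{|S\cap B_\tau|})$ vertices of $S$. So the sum of $(n_v/k)^{d+2}$ over the vertices of $P(S)$ of depth above $k$ is $O(W)$. For $\Lambda\ge1$, use this bound for depths above $\Lambda k$, and Fact 2.1 for the other vertices. Summing over all vertices of $P(S)$,
$$\sum_v(1+n_v/k)^{d+1}=O\bigl(\Lambda^{d+1}r^m+W/\Lambda\bigr), \tag{3}$$
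with a constant depending only on $d$.

By Fact 2.2, the right side of (3) also bounds the number of pieces in Step 4. Step 5 creates $O(U)$ pieces. Thus, for some $c_3$ depending only on $d$,
$$|\Xi_k|\le c_3\Lambda^{d+1}r^m+c_3\,(12\eta c_1+3c_2/\Lambda)\,Cr^m .$$
Choose $\eta$, and then $\Lambda$, so that the coefficient of $Cr^m$ is at most $1/2$. Then (2) holds initially and is preserved if $C=\max\{2^m,2c_3\Lambda^{d+1}\}$.

Steps 1 and 2 take $O(kr^m)$ time. Steps 3 and 5 take $O(k(r^m+U+W))$ time, and Step 4 takes time proportional to $k$ times (3). Tuples are sorted by radix sort in $O(n+r^m)$ time. All these bounds are $O(kr^m)$. ∎

*Proof (of Theorem 1.2).* Raise $k$ to $8D$ if it is smaller. Since $m\ge2$, the times of the rounds form a geometric series with sum $O(k(n/k)^m)$. To list the vertices of depth at most $k$, build for each cell $\sigma$ the arrangement of $H_\sigma$ and $\Delta$ in $O(k^d)$ time [EOS86]. Compute depths by traversing it, keep the appropriate vertices in $\sigma$, and remove duplicates by radix sort. ∎

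Vertices of $P(H)$ have depth at most $d$. In particular, then, they can be listed in $O(n^m)$ sequential time.

## 3 Parallel Computation Model

### 3.1 The Machine

We use an EREW PRAM with unit-cost real arithmetic and unit-cost integer arithmetic on $O(\log n)$-bit words. Roots are needed only to set parameters. Logarithms are taken to be at least 1, and $\operatorname{polylog}N$ means $O(\log^cN)$ with $c$ depending only on $d$.

On $N$ items, prefix sums and segmented broadcasts take $O(\log N)$ time with $N/\log N$ processors. Sorting takes $O(\log N)$ time with $N$ processors [Co88]. We use these operations to allocate processors and to give each one its own copy of the data it reads.

**Observation 3.1.** *Suppose independent jobs have known time bounds $t_j=O(\log n)$ and processor counts $p_j$, with $\sum p_jt_j=O(n^m)$. Then all can be run in $O(\log n)$ time on $O(n^m/\log n)$ processors.*

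*Proof.* Simulate a job with $p_jt_j\ge\log n$ on $\lfloor p_jt_j/\log n\rfloor$ processors. Pack the other jobs, by prefix sums, into bundles of work $O(\log n)$, and give each bundle one processor. ∎

### 3.2 Small Sample Spaces

A random subset $S$ of a set $X$ is a *$(t,\varepsilon)$-sample of rate $p$* if the membership bits of any $t$ elements are within variation distance $\varepsilon$ of independent bits of mean $p$. Small spaces of this kind are well known [NN93]. The following standard construction suffices.

**Fact 3.2.** *For constant $t$ and $|X|=N$, a $(t,\varepsilon)$-sample of any rate can be generated from one of $O((\varepsilon^{-1}\log N)^{t+1})$ equally likely seeds. Given the seed, one processor decides membership in $O(\log N)$ time.*

*Proof.* Take a sufficiently large prime $Q=O(\varepsilon^{-1}\log N)$, found by exhaustive search. A seed consists of $z\in\mathbb F_Q$ and a polynomial $f$ over $\mathbb F_Q$ of degree below $t$. The element whose index has bits $i_0,i_1,\dots$ gets the key $\sum_j i_jz^j$. It is chosen if the value of $f$ at its key, read in $\{0,\dots,Q-1\}$, is below $pQ$. Two keys agree with probability at most $(\log N)/Q$, and $t$ distinct keys have independent uniform values. ∎

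Let $I,Y\subseteq X$ be disjoint, and let $j$ be even with $|I|+j\le t$. Then
$$\mathbb E\Bigl[\mathbf 1_{I\subseteq S}\,\bigl(|S\cap Y|-p|Y|\bigr)^j\Bigr]\le O\bigl(p^{|I|}(1+p|Y|)^{j/2}\bigr)+2\varepsilon|Y|^j. \tag{4}$$
The first term is the binomial moment bound. The second arises because the left side expands into $|Y|^j$ terms, each a function of at most $t$ bits with values in $[-1,1]$.

We also need the Clarkson–Shor bound under limited independence (cf. [Mu96, GR97]), in the following form. Consider a family of *configurations* $f$, each with three subsets of $X$:

- a set $\mathrm{def}(f)$ of size at most $D$;
- a set $\mathrm{con}(f)$ of size at most $\ell$, disjoint from $\mathrm{def}(f)$;
- a set $\mathrm{kill}(f)\subseteq\mathrm{con}(f)$ that omits at most $2/p$ elements of $\mathrm{con}(f)$.

We say that $f$ *survives* $S$ if $\mathrm{def}(f)\subseteq S$ and $\mathrm{kill}(f)\cap S=\emptyset$.

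**Lemma 3.3.** *Fix positive integers $c,e$, and let $t=3D+2c+2$. Let $p\le1/2$ and $r\ge\max\{1,p|X|\}$. Suppose that for every $Z\subseteq X$ there are $O((r+|Z|)^e)$ configurations with $\mathrm{def}(f)\subseteq Z$ and $\mathrm{con}(f)\cap Z=\emptyset$. Then a $(t,(p/\ell)^t)$-sample $S$ of rate $p$ satisfies*
$$\mathbb E\sum_{f\text{ survives }S}\bigl(1+p\,|\mathrm{con}(f)|\bigr)^c=O(r^e).$$

*Proof.* For $y=1,2,4,\dots$, let class $y$ contain the configurations with $y\le1+p|\mathrm{con}(f)|<2y$. Draw $Z$ with full independence and rate $p/y$. A member of class $y$ is counted in the hypothesis with probability at least
$$(p/y)^{|\mathrm{def}(f)|}(1-p/y)^{2y/p}\ge p^{|\mathrm{def}(f)|}\,y^{-D}/16.$$
As $\mathbb E(r+|Z|)^e=O(r^e)$, the sum of $p^{|\mathrm{def}(f)|}$ over class $y$ is $O(y^Dr^e)$.

Let $j=2(D+c+1)$. If $y\ge8$ then $p|\mathrm{kill}(f)|\ge y/2$. So by (4) and Markov's inequality, $f$ survives with probability $O(p^{|\mathrm{def}(f)|}y^{-j/2})$. For $y<8$ the same bound follows from $\Pr[\mathrm{def}(f)\subseteq S]\le2p^{|\mathrm{def}(f)|}$. Class $y$ therefore contributes $O(r^e/y)$, and we sum over $y$. ∎

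## 4 Four Parallel Procedures

Each procedure takes a set $G\subseteq H$ of $N$ halfspaces and runs in $O(\log N)$ time. In this section, the sets $B_\tau$ and $Y_\tau$ are taken relative to the set being partitioned.

The first three procedures adapt known methods: Matoušek's approximations [Ma95], his proof of the shallow cutting lemma [Ma92], and recursion with polynomial branching as in [AGR94]. The fourth uses them to extract a sample that nearly preserves depths. The constants $\alpha\in(0,1/3]$ and $K_0$ depend only on $d$, with $K_0$ sufficiently large.

### 4.1 Partition

*Input.* $G$ with $N\ge K_0$, and $\rho\in[N^\alpha,N^{3\alpha}]$.

*Output.* A subdivision of $\Delta$ into at most $N^{1/4}$ simplices $\tau$, with their lists, each having $|B_\tau|=O(N/\sqrt\rho)$. Call $\tau$ *shallow* if $|Y_\tau|\le N/\rho$. The shallow simplices satisfy $\sum(1+|G_\tau|)^m=O(N^m)$.

*Bound.* $O(N^{3/2})$ processors.

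*Method.* Let $g=\lceil N^{30\alpha}\rceil$ and $q=g^{-1/5}$. A *range* is $G$ itself, or a set $B_\tau$ or $Y_\tau$ for an arbitrary simplex $\tau\subseteq\Delta$.

(i) Start with $A=G$. While $|A|\ge g$, divide $A$ into groups of size between $g$ and $2g$, and replace each group $\Gamma$ by a subset $\Gamma'$ such that
$$\bigl||\Gamma'\cap E|-q|\Gamma\cap E|\bigr|\le g^{3/5}\quad\text{for every range }E.$$
If there are $i$ rounds, set $w=q^{-i}$.

(ii) For $R\subseteq A$, let $\mathcal T(R)$ be obtained by cutting $\Delta$ along the boundaries of $R$ and applying Fact 2.3 to each cell, with vertices in lexicographic order. Try every seed of the sample of Lemma 3.3, with ground set $A$, rate $p=w\rho/N$, $\ell=g$ and $c=2d$. Output the $\mathcal T(R)$ that minimizes
$$\rho^{-d}\sum_\tau\Bigl(1+\frac{\rho|B_\tau|}N\Bigr)^{2d}+\rho^{-m}\sum_{\tau\text{ shallow}}\Bigl(1+\frac{\rho|G_\tau|}N\Bigr)^m. \tag{5}$$

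*Analysis.* The trace of a range on $\Gamma$ is determined by the faces of the arrangement of $\Gamma$ that contain the vertices of $\tau$. So there are $g^{O(1)}$ traces, and they can be enumerated by brute force. By (4), for even $t$, a $(t,(2g)^{-t})$-sample of rate $q$ fails for a given trace with probability $O(g^{-t/10})$. For a large constant $t$, some seed works for all traces, and we try them all.

A round multiplies $|A|$ by a factor between $q/2$ and $2q$. So there are $O(1)$ rounds, and at the end $g^{4/5}/2\le|A|<g$. Adding the errors, and using $\rho\le g^{1/10}$,
$$\bigl|\,w|A\cap E|-|E|\,\bigr|=O(Ng^{-1/5})\le N/\rho\quad\text{for every range }E. \tag{6}$$
In particular $\rho/2\le p|A|\le2\rho$, and so $1/(2g)\le p\le1/2$.

For (ii), the configurations are the simplices that occur in some $\mathcal T(R)$. Let $\mathrm{def}(\tau)$ consist of the members of $A$ whose boundaries pass through a vertex of $\tau$, and let $\mathrm{kill}(\tau)=(A\cap B_\tau)\setminus\mathrm{def}(\tau)$. Then $\tau\in\mathcal T(R)$ exactly when $\tau$ survives $R$. This is the standard locality property of this triangulation [CF90; Ma02, §6.5]: whether a vertex is lexicographically first in a face depends only on the hyperplanes through it.

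We apply Lemma 3.3 twice, with $r=2\rho$.

- Take all configurations, with $\mathrm{con}=\mathrm{kill}$, $c=2d$ and $e=d$. The hypothesis holds because $|\mathcal T(Z)|=O((1+|Z|)^d)$.
- Take the shallow configurations, with $\mathrm{con}(\tau)=\mathrm{kill}(\tau)\cup(A\cap Y_\tau)$ and $c=e=m$. By (6), $|A\cap Y_\tau|\le2/p$. A simplex counted in the hypothesis belongs to $\mathcal T(Z)$, and its vertices lie outside at most $D$ members of $Z$. Each vertex starts $O(1)$ chains of faces, so Fact 2.1 verifies the hypothesis.

By (6), $\rho|B_\tau|/N\le p|\mathrm{kill}(\tau)|+D+1$. For shallow $\tau$, $\rho|G_\tau|/N$ is larger by at most 1. Hence (5) has expectation $O(1)$, and its minimum is $O(1)$.

The first sum in (5) now shows that there are $O(\rho^d)$ simplices, each with $|B_\tau|=O(N/\sqrt\rho)$. The second gives the bound for shallow simplices.

All searches are exhaustive. They take $O(\log N)$ time on $Ng^{O(1)}$ processors, with an exponent depending only on $d$. We choose $\alpha$ so small that this is $O(N^{3/2})$ and that there are at most $N^{1/4}$ simplices.

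### 4.2 Cutting Tree

*Input.* $G$ and a cutoff $K\ge K_0$.

*Output.* A tree in which node $u$ has a set $G^u\subseteq G$ of size $N_u$ and a region $\Omega_u$, stored as an intersection of $O(\log\log N)$ simplices. The leaves have $N_u<K$, except for nodes that were partitioned and received no children; we count these as internal. The tree has three properties.

- (T1) If $x\in\Omega_u$ then $G_x\subseteq G^u$.
- (T2) Every $x\in\Delta$ lies in the region of a leaf, or in the region of an internal node $u$ with $N_u^{1-\alpha}<|G_x|$.
- (T3) $\sum_u(1+N_u)^m\le (1+N)^m\operatorname{polylog}N$.

*Bound.* For $N\ge K$, $N^mK^{-1/2}\operatorname{polylog}N$ processors. This also bounds $\sum N_u^{3/2}$ over the internal nodes.

*Method.* The root has set $G$ and region $\Delta$. If $N_u\ge K$, apply Partition to $G^u$ with $\rho=N_u^\alpha$. Each shallow simplex $\tau$ gives a child, with set $G^u_\tau$ and region $\Omega_u\cap\tau$.

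*Analysis.* (T1) follows by induction. A point of $\Omega_u$ that is in no child's region lies in a simplex with $|Y_\tau|>N_u^{1-\alpha}$, which gives (T2).

A child of $u$ has size at most $N_u^{1-\alpha}+O(N_u^{1-\alpha/2})\le N_u^{1-\alpha/3}$. So the height is at most some $L=O(\log\log N)$. The children $u'$ of $u$ satisfy $\sum(1+N_{u'})^m\le C_1N_u^m$ for a constant $C_1\ge1$, which gives (T3). Also $N_u^{3/2}\le N_u^m/\sqrt K$ at internal nodes, since $m\ge2$.

Give an internal node at distance $i$ from the root $\lceil(2C_1)^{L-i}N_u^m/\sqrt K\rceil$ processors. These suffice to run Partition and then to supply its internal children. The node takes $O(\log N_u+\log\log N)$ time, including the allocation. These times sum to $O(\log N)$ along any path.

### 4.3 Simple Hull

*Input.* $G$.

*Output.* The vertices of $P(G)$.

*Bound.* $(1+N)^m\operatorname{polylog}N$ processors.

*Method.* Build the Cutting Tree with cutoff $K_0$. At each leaf $u$, find the vertices of $P(G^u)$ in $\Omega_u$ by brute force. Remove duplicates by sorting.

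*Analysis.* A vertex $v$ of $P(G)$ has $|G_v|\le d\le K_0^{1-\alpha}$, so by (T2) it lies in the region of a leaf. By (T1), $P(G^u)$ and $P(G)$ have the same vertices in $\Omega_u$. The bound follows from (T3).

### 4.4 Thin

Let $\delta=1/100$.

*Input.* $G$, a threshold $K\ge K_0$, a rate $p\in[K^{-1/2},1/16]$, and constants $a\ge1$ and $\lambda\in(0,\delta]$.

*Output.* A set $X\subseteq G$ of size $O(pN)$ with the following property. Call a vertex $v$ of $G$ *exceptional* if
$$|G_v|\ge K\qquad\text{and}\qquad|X_v|<pK\,(|G_v|/K)^{1-\lambda}.$$
Then the exceptional vertices satisfy $\sum|G_v|^a\le N^mK^{-1/2}\operatorname{polylog}N$.

*Bound.* $p^{-6}N^mK^{-1/2}\operatorname{polylog}N$ processors. The constants $a$ and $\lambda$ affect only constant factors.

*Method.* If $N<K$, return $X=\emptyset$. Otherwise perform the following steps.

(i) Build the Cutting Tree with cutoff $K$. At each internal node $u$, run Partition again with $\rho=N_u^{3\alpha}$, so that every simplex has $|B_\tau|\le N_u^{1-\alpha}/2$. Each resulting set $Y_\tau$ of size at least $\frac12\max\{K,N_u^{1-\alpha}\}$ is a *witness* of $u$. For $s=K/2,K,2K,\dots$, class $s$ consists of the witnesses with size in $[s,2s)$.

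(ii) Treat the nonempty classes in parallel. For class $s$, let $p_s=8p(4s/K)^{-\lambda}$, and say that a set $S$ *serves* a witness $Y$ if $|S\cap Y|\ge p_s|Y|/2$. Repeat the following $\lceil(2d+a+1)/\delta\rceil$ times. Try all seeds of a $(2,p_s^2s^{-\delta})$-sample of $G$ of rate $p_s$. Among the samples of size at most $4p_sN$, choose one that serves the most witnesses of the class not yet served, and add it to $X$.

*Analysis.* We have $p_s\le1/2$, $p_s\ge ps^{-\delta}$ and $p_s\ge s^{-1/2-\delta}$. By (4) with $j=2$, a sample fails to serve a given witness with probability
$$O\bigl(1/(p_ss)+s^{-\delta}\bigr)=O(s^{-\delta}).$$
The expected sample size is at most $2p_sN$, so at least half of the seeds meet the size limit. Each repetition therefore multiplies the number of unserved witnesses by $O(s^{-\delta})$. If there are $M$ witnesses in all, then $O(Ms^{-2d-a-1})$ remain unserved in class $s$. The rates $p_s$ decrease geometrically, so $|X|=O(pN)$.

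Let $v$ be a vertex of $G$ with $|G_v|\ge K$. By (T1) it is in no leaf region. By (T2) it lies in some $\Omega_u$ with $N_u^{1-\alpha}<|G_v|$. Let $\tau$ be a simplex from step (i) at $u$ that contains $v$. By (1) and (T1), $Y_\tau\subseteq G_v$ and $|Y_\tau|\ge|G_v|/2$. So $Y_\tau$ is a witness, in a class $s$ with $|G_v|<4s$. If it is served, then
$$|X_v|\ge p_ss/2=pK(4s/K)^{1-\lambda},$$
and $v$ is not exceptional.

Otherwise charge $v$ to this witness. By (T1), $v$ is a vertex of $G^u$, and $N_u=O(s^2)$. Hence a witness is charged by $O(s^{2d})$ vertices, each with $|G_v|<4s$. It follows that the exceptional vertices satisfy
$$\sum|G_v|^a=\sum_sO(M/s)=O(M).$$
As $M\le\sum N_u^{1/4}$ over internal nodes, the claimed bound holds.

Class $s$ has $O(p^{-6}s^{9\delta}\log^3N)$ seeds. The witnesses of $u$ have total size at most $N_u^{5/4}$, and each has $s\le N_u$. So testing them against all seeds takes $O(p^{-6}N_u^{3/2}\log^3N)$ processors. Computing the sample sizes takes $p^{-6}N^{3/2}\operatorname{polylog}N$ more. The processor bound follows from Section 4.2.

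## 5 Localization with Optimal Work

The sample that defines the subproblems will have rate about $1/K$, for a polylogarithmic $K$. We cannot afford to try all seeds at this rate. So we first thin $H$ to a set $X$ in which depth $K$ corresponds to a much smaller depth $\kappa$. The set $X$ is small enough that all seeds of rate $1/\kappa$ can be evaluated exactly.

We use constants $b$ and $J$, chosen in this order in Lemma 5.2. Set
$$\theta=(1-\delta)^J\le\tfrac14,\qquad \kappa=\lceil\log^bn\rceil,\qquad K=\kappa^{1/\theta},\qquad k_j=K^{(1-\delta)^j}.$$
Thus $k_0=K$ and $k_J=\kappa$. Every call to Thin uses $\lambda=\delta/J$ and $a=(m+1)(2+1/\theta)$.

**Localize**$(H)$

**Input.** A set $H$ of $n$ halfspaces.

**Output.** Interior-disjoint simplices covering $P(H)$, with their lists.

**Step 0.** If $n$ is below a sufficiently large constant, return $\{\Delta\}$.

**Step 1.** *Thin.*

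**1a.** Let $X^0=H$. For $j=0,\dots,J-1$, obtain $X^{j+1}$ by applying Thin to $X^j$ with threshold $k_j$ and rate $k_j^{-\delta}=k_{j+1}/k_j$. Let $X=X^J$, so that $|X|=O(n\kappa/K)$.

**1b.** Obtain $T$ by applying Thin to $X$ with threshold $\kappa^2$ and rate $1/\kappa$. Let $r=1+|T|+|X|/\kappa$, which is $O(n/K)$.

**Step 2.** *Sample.*

**2a.** List the set $V$ of vertices $v$ of $X$ that lie in $P(T)$ and have $|X_v|\le\kappa^2$, together with their lists $X_v$.

**2b.** Try every seed of the sample $S\subseteq X$ of Lemma 3.3, with $p=1/\kappa$, $\ell=\kappa^2$ and $c=2m$. Choose one that minimizes
$$\frac{|S|}r+\frac1{r^m}\sum_{\substack{v\in V\\ v\text{ a vertex of }P(T\cup S)}}\Bigl(1+\frac{|X_v|}\kappa\Bigr)^{2m}, \tag{7}$$
and let $R=T\cup S$.

**Step 3.** *Find the vertices of $P(R)$ and their lists.* Divide $H$ into $\kappa$ groups of nearly equal size. Perform 3a and 3b for all groups $\Gamma$ in parallel.

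**3a.** Build the Cutting Tree of $G=R\cup\Gamma$ with cutoff $K_0$. At every node $u$, apply Simple Hull to $R\cap G^u$ and keep the vertices in $\Omega_u$.

**3b.** For each vertex $v$ found, select a node $u$ with least $N_u$ among those that found it. Scan $G^u$ to obtain $\Gamma_v$.

The list $H_v$ is the union of the lists $\Gamma_v$.

**Step 4.** *Partition.* Return the depth triangulation of $P(R)$.

By (T1), node $u$ in Step 3a finds exactly the vertices of $P(R)$ in $\Omega_u$, and Step 3b computes their lists correctly. Since $P(H)\subseteq P(R)$, the output covers $P(H)$. It remains to bound its size and the cost.

**Lemma 5.1.** *The vertices $v$ of $P(R)$ satisfy*
$$\sum_v(K+n_v)^m=O(n^m)\qquad\text{and}\qquad\sum_{v:\,n_v>K^2}n_v^{m+1}=O(n^m).$$

*Proof.* Treat each $v\in V$ as a configuration. Let $\mathrm{def}(v)$ consist of the members of $X\setminus T$ whose boundaries pass through $v$. Let $\mathrm{con}(v)=\mathrm{kill}(v)$ consist of the members of $X$ that do not contain $v$. Then $v$ survives $Z$ exactly when it is a vertex of $P(T\cup Z)$.

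By Fact 2.1, Lemma 3.3 applies with $e=m$. As $|X_v|\le|\mathrm{con}(v)|+d$, the expectation of (7) is $O(1)$, and hence so is its minimum. In particular $|R|=O(n/K)$, and $P(R)$ has $O((n/K)^m)$ vertices. This handles all vertices with $n_v<K$.

Now let $n_v\ge K$, and put $y=n_v/K\ge1$. Since $R\subseteq X$, the point $v$ is a vertex of every $X^j$. If it is not exceptional in the first $j$ calls of Step 1a, induction gives
$$|X^j_v|\ge k_j\,y^{(1-\lambda)^j}\ge\kappa\sqrt y. \tag{8}$$
There are three cases.

*Case 1: $v$ is exceptional in Step 1a.* Suppose this first happens in the call on $X^j$. By (8), $|X^j_v|\ge K^\theta y^\theta=n_v^\theta$. So $n_v^{m+1}\le|X^j_v|^a$.

In the other two cases, (8) holds for $j=J$, and so $n_v\le K(|X_v|/\kappa)^2$.

*Case 2: $|X_v|>\kappa^2$.* Since $v\in P(T)$, we have $|T_v|\le d<\kappa$. Thus $v$ is exceptional in Step 1b. Also $n_v\le|X_v|^{2+1/\theta}$, so $n_v^{m+1}\le|X_v|^a$.

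*Case 3: $|X_v|\le\kappa^2$.* Then $v\in V$ and $n_v\le K\kappa^2\le K^2$. By (7), the sum of $n_v^m$ over these vertices is $O(K^mr^m)=O(n^m)$.

There are $J+1$ calls to Thin, each with threshold at least $\kappa$. By their guarantee, the sum of $n_v^{m+1}$ over Cases 1 and 2 is at most $n^m\kappa^{-1/2}\operatorname{polylog}n$. For large $b$ this is $O(n^m)$. Both claims follow. ∎

**Lemma 5.2.** *For suitable $b$ and $J$, Localize runs in $O(\log n)$ time on $O(n^m/\log n)$ processors.*

*Proof.* Each step consists of $O(1)$ phases taking $O(\log n)$ time, so we only count processors.

A call in Step 1a uses at most $n^mk_j^{6\delta-1/2}\operatorname{polylog}n\le n^m\kappa^{-1/4}\operatorname{polylog}n$ processors. In Step 3a each set $G$ has size $O(n/\kappa)$. By (T3), that step uses $\kappa(n/\kappa)^m\operatorname{polylog}n\le n^m\kappa^{-1}\operatorname{polylog}n$ processors, which also suffice to sort its output. The polylogarithmic exponents depend only on $d$. Fix $b$ so that these counts are $O(n^m/\log n)$ and Lemma 5.1 holds.

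For Step 2a, build the Cutting Tree of $X$ with cutoff $\kappa^3$. Its internal nodes have $N_u^{1-\alpha}\ge\kappa^2$, so by (T2) every member of $V$ lies in a leaf region. At each leaf, enumerate the vertices in its region and compute their lists by brute force. By (T1), these lists decide membership in $V$. Then remove duplicates.

Step 2b has $\kappa^{O(1)}$ seeds, and $X_v$ determines whether $v$ survives a given sample. So Steps 1b and 2 use
$$O(|X|^m\kappa^{c})=O(n^m\kappa^{c+m-m/\theta})$$
processors, where $c$ does not depend on $J$. Fix $J$ so that this is $O(n^m/\kappa)$.

By (T2), the node selected for $v$ in Step 3b has $N_u\le K_0+n_v^{3/2}$. By Lemma 5.1 and $m\ge2$, the total length of the scans is
$$O\Bigl(\kappa\sum_v(K+n_v)^{3/2}\Bigr)=O\bigl(\kappa\,n^m/\sqrt K\bigr)=O(n^m/\kappa).$$
We use one processor per scanned item. Finally, Step 4 sorts $O(\sum_v(1+n_v))=O(n^m/K)$ items. ∎

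The charging rule for the depth triangulation now gives the following.

**Corollary 5.3.** *There is a constant $c_4$ such that the output of Localize satisfies $\sum_\sigma(1+n_\sigma)^m=O((1+n)^m)$, and the simplices with $n_\sigma>\log^{c_4}n$ satisfy $\sum n_\sigma^{m+1}=O(n^m)$.*

We call these last simplices *heavy*, and the others *light*.

## 6 Overall Performance

Two applications of Localize leave subproblems that are either rare or small enough for a single processor.

*Proof (of Theorem 1.1).* Translate the points so that the centroid of the first $d+1$ is the origin, and discard any point at the origin. Map each point $z$ to the halfspace $\{x:\langle z,x\rangle\le1\}$. The first $d+1$ halfspaces intersect in a simplex $\Delta$, and the rest form $H$. The assumption on the points gives general position. The polytope $P(H)$ is polar to the hull, so it suffices to list its faces and link its adjacent vertices.

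We proceed in three phases.

1. Apply Localize to $H$.
2. Apply Localize to the list of every light simplex from Phase 1.
3. Apply Simple Hull to the list of every heavy simplex from either phase. Apply the sequential algorithm of Section 2 to the list of every light simplex from Phase 2.

By Lemma 5.2 and Corollary 5.3, Phases 1 and 2 perform $O(n^m)$ work. In Phase 3, a heavy list of size $N$ costs $N^m\operatorname{polylog}N=O(N^{m+1})$ work, and a light one costs $O((1+N)^m)$. By Corollary 5.3, applied to both phases, these costs sum to $O(n^m)$. A light list from Phase 2 has size $(\log\log n)^{O(1)}$, so its sequential job takes $O(\log n)$ time. Observation 3.1 therefore schedules each phase within the claimed bounds.

Next we ensure that each vertex of $P(H)$ is reported exactly once. Let $v$ be a vertex found by a job in Phase 3. Its $d$ defining halfspaces form a cone, with edge directions $e_1,\dots,e_d$ listed in the order of the halfspaces' indices. Let
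$$v^\epsilon=v+\epsilon e_1+\epsilon^2e_2+\dots+\epsilon^de_d.$$
The job keeps $v$ if, for all small $\epsilon>0$, the point $v^\epsilon$ lies in each of the one or two simplices that led to the job. This test takes $O(1)$ time.

If $v$ is kept, then it lies in those simplices. So the job's list contains $H_v$, and $v$ is a vertex of $P(H)$. Conversely, let $v$ be a vertex of $P(H)$. For small $\epsilon$, the point $v^\epsilon$ is interior to $P(H)$ and stays strictly on one side of any given hyperplane. It therefore lies in exactly one simplex from Phase 1 and, if that simplex is light, in exactly one of the simplices produced for it in Phase 2. Hence exactly one job keeps $v$.

The faces containing $v$ correspond to the subsets of $\{e_1,\dots,e_d\}$. The vertex $v$ is lexicographically first in such a face exactly when all directions in the subset are lexicographically positive. Each vertex reports the faces in which it is first, and prefix sums compact the output.

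Finally, an edge is named by a $(d-1)$-tuple known to both of its endpoints. Use a table with two cells per tuple. Each endpoint writes its address in the cell selected by the lexicographic sign of its direction along the edge, and then reads the other cell. All accesses are exclusive, and every cell read has been written. These last steps take $O(1)$ work per vertex and $O(\log n)$ time. ∎

## 7 Conclusion

Convex hulls in every fixed dimension $d\ge4$ can be computed deterministically with optimal time and work on the EREW PRAM. This settles the odd-dimensional case left open in [AGR94]. Both of our algorithms rely on $m\ge2$, which makes coarse scales and small subsets much cheaper to process than the whole problem. They do not give optimal bounds for $d=3$.

We leave two questions. The first is whether the facets can be linked within the same bounds using only $O(n^m)$ addressable memory. The second is whether the $(\le k)$-level can be constructed deterministically in $O(\log n)$ time and optimal work for every $k$.
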